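\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\eps{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\begin{document}
\title{A short proof of the bipartite bandwidth theorem for robust expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knox and Treglown~\cite{kt} proved that a large robust expander on $n$ vertices with linear minimum
degree contains every $n$-vertex bipartite graph $H$ with bounded degree and bandwidth $o(n)$.
We give a short proof of this theorem in which the only results quoted are Hall's theorem and Azuma's
inequality. In particular, it uses neither Szemer\'edi's Regularity lemma, nor the Blow-up lemma, nor the
Hamiltonicity of robust expanders. One colour class of $H$ is placed almost at random, and the
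other is then embedded by a single matching. The proof also replaces the tower-type
bandwidth constant by an explicit one.
\end{abstract}

\maketitle

\section{Introduction}
Many theorems of extremal graph theory assert that a dense graph contains a prescribed spanning
subgraph. The model is the theorem of Dirac~\cite{dirac} that minimum degree $n/2$ forces a Hamilton
cycle in a graph on $n\geq 3$ vertices. A much wider class of spanning subgraphs can be described in terms of
bandwidth. A graph has \emph{bandwidth at most $b$} if its vertices can be listed so that
the positions of any two adjacent vertices differ by at most $b$.

\begin{thm}[B\"ottcher, Schacht and Taraz~\cite{bst}]\label{thm:bst}
For all $r,\Delta\in\mathbb N$ and $\gamma>0$ there is a $\beta>0$ such that, for large $n$, every
$n$-vertex graph of minimum degree at least $(1-1/r+\gamma)n$ contains every $r$-chromatic $n$-vertex
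graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{thm}

The case $r=2$ had been settled earlier by Csaba~\cite{csabasep} and H\`an~\cite{han}. In that case
the minimum degree condition can be weakened to an expansion condition, and this
strengthening is our subject.

\subsection{Robustly expanding graphs}
Let $0<\nu\leq\tau<1$ and let $G$ be a graph on $n$ vertices. Following K\"uhn, Osthus and
Treglown~\cite{kot}, we call $G$ a \emph{robust $(\nu,\tau)$-expander} if, whenever
$U\subseteq V(G)$ and $\tau n\leq |U|\leq(1-\tau)n$, there are at least $|U|+\nu n$ vertices with
at least $\nu n$ neighbours in $U$. The main theorem of~\cite{kt} reads as follows.

\begin{thm}[Knox and Treglown~\cite{kt}]\label{thm:kt}
Let $\Delta\in\mathbb N$ and $0<\nu\leq\tau<\eta<1$, where $\tau$ is sufficiently small in terms of
$\eta$. There is a $\beta>0$ such that, for large $n$, every $n$-vertex robust $(\nu,\tau)$-expander
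of minimum degree at least $\eta n$ contains every bipartite $n$-vertex graph with maximum degree at
most $\Delta$ and bandwidth at most $\beta n$.
\end{thm}

From this, Knox and Treglown deduce versions of the bipartite case of Theorem~\ref{thm:bst} under
Chv\'atal-type and Ore-type degree conditions. We prove Theorem~\ref{thm:kt} in the following explicit form.

\begin{thm}\label{thm:main}
Let $\Delta\in\mathbb N$ and $0<\nu\leq\tau<1$, set $\beta:=2^{-\nu^{-150\Delta}}$, and let $n$ be
sufficiently large. Let $G$ be an $n$-vertex robust $(\nu,\tau)$-expander with
$\delta(G)\geq(\tau+2\nu)n$. Then $G$ contains every bipartite $n$-vertex graph $H$ with
$\Delta(H)\leq\Delta$ and bandwidth at most $\beta n$.
\end{thm}

A robust $(\nu,\tau)$-expander remains one when $\nu$ is decreased. So, on replacing $\nu$ by
$\min\{\nu,(\eta-\tau)/2\}$, Theorem~\ref{thm:main} gives Theorem~\ref{thm:kt} for \emph{every}
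$\tau<\eta$.

\subsection{Earlier proofs and related results}
The proof in~\cite{kt} rests on the Regularity lemma~\cite{sz}, the Blow-up lemma~\cite{kss} and the
theorem from~\cite{kot} that robust expanders of linear minimum degree are Hamiltonian. Lang and
Sanhueza-Matamala~\cite{ls1} later recovered Theorem~\ref{thm:kt} from a much more general theorem,
which is also proved by the regularity method. Arguments of this kind give a tower-type bound on $1/\beta$.

Several related results avoid the Regularity lemma. The methods of Lang and
Sanhueza-Matamala~\cite{ls2,ls3} and of Wang and Wei~\cite{ww} find spanning complete blow-ups. Their
clusters have size $O(\log n)$, so they do not reach linear bandwidth. Lee~\cite{lee} used dependent
random choice to embed bipartite graphs of bounded degree and small linear bandwidth, with a far better
constant than ours, when their order is somewhat less than $\delta(G)$. Csaba~\cite{csabadec} covered most
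of a dense, nearly regular graph by super-regular pairs, with single-exponential bounds.

\section{Notation and preliminaries}
\subsection{Notation}
Throughout, $G$ is a graph on a set $V$ of $n$ vertices, and $N(v)$ denotes the neighbourhood of a
vertex $v$ of $G$ or of $H$. We always assume that $n$ is large in terms of the constants in the statement
being proved. The symbols $o(1)$ and $O(1)$ refer to $n\to\infty$ with these constants fixed.
For functions $g,h\colon V\to\mathbb R$ we write
\[
\mu(g):=\frac1n\sum_{v\in V}g(v),\qquad \ip gh:=\mu(gh),\qquad \|g\|:=\sqrt{\ip gg}.
\]
For a non-empty set $U\subseteq V$, let
\[
d_U(v):=\frac{|N(v)\cap U|}{|U|}\qquad\text{and}\qquad R(U):=\{v\in V: d_U(v)\geq\nu\}.
\]
For $a\in V$, let $d_a$ be the indicator function of $N(a)$. Thus $d_U$ is the average of the functions
$d_a$ over $a\in U$.

\subsection{Expansion of sets of every size}
The hypotheses on $G$ will be used only through the following observation.

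\begin{lemma}\label{lem:expand}
If $G$ is as in Theorem~\ref{thm:main}, then $|R(U)|\geq\min\{n,|U|+\nu n\}$ for every non-empty
$U\subseteq V$.
\end{lemma}

\begin{proof}
If $\tau n\leq|U|\leq(1-\tau)n$, this follows from robust expansion. If $|U|>(1-\tau)n$, then every vertex
has at least $2\nu n$ neighbours in $U$, so $R(U)=V$. Finally, $\sum_v d_U(v)$ is the average degree of
the vertices of $U$. Hence $(\tau+2\nu)n\leq\sum_v d_U(v)\leq|R(U)|+\nu n$, which settles the case $|U|<\tau n$.
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}}
\subsection{Proof overview}
Let $X$ and $Y$ be the colour classes of $H$, where $|X|\leq|Y|$. Once $X$ has been embedded, each
$y\in Y$ has a set of \emph{candidates}: the common neighbours of the images of $N(y)$. It remains to
choose distinct unused candidates. Our aim is to embed $X$ so that Hall's condition for this problem
follows from the expansion of $G$.

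The Lemma for $G$ (Lemma~\ref{lem:G}) finds equal-sized clusters $V_1,\dots,V_k$ by repeatedly halving
$V$. In each cluster $V_i$, the neighbourhood of a typical vertex behaves like the average $d_{V_i}$.
The Lemma for $H$ (Lemma~\ref{lem:H}) shares $X$ evenly among the clusters, so that almost every set $N(y)$
goes to a single cluster. The Placement lemma (Lemma~\ref{lem:place}) embeds $X$ into these clusters at
random and then moves a few vertices. Now suppose that the neighbourhoods of a set $T\subseteq Y$ have gone to
clusters with union $U$. Roughly speaking, $|U|/n\geq|T|/|Y|$, and almost every vertex of $R(U)$ is a
candidate for some member of $T$. A proportion of about $|Y|/n$ of $R(U)$ is unused, so
Lemma~\ref{lem:expand} yields Hall's condition.

The vertices of $Y$ are never confined to clusters, and this is what shortens the proof. The final matching
covers the vertices outside the clusters and corrects all errors in cluster sizes, whatever the ratio
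$|X|/|Y|$. So we do not need the Hamilton cycle of clusters, the super-regular pairs, the shifted walks, the
Mobility lemma or the colour-reversing chord of~\cite{kt}.

\subsection{Origins of the techniques}
The division into lemmas for $G$ and $H$ comes from~\cite{bst,kt}, as does the idea of cutting the bandwidth
ordering into intervals and moving between clusters along walks. The halving argument is an energy
increment in the style of Szemer\'edi~\cite{sz} and of Frieze and Kannan~\cite{fk}. It gives a weak,
one-sided form of regularity; related decompositions of measures on the cube appear in~\cite{bc}.
Finishing an embedding by a matching is a device of Alon and F\"uredi~\cite{af}, and the proofs of the
Blow-up lemma in~\cite{kss,rr} combine it with random embedding. Csaba~\cite{csababe} distributed one colour
class among clusters at random and the other by means of matchings. The estimate~\eqref{eq:cut} below is a
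standard step from the theory of quasirandom graphs~\cite{cgw}.

\section{Useful results}
\subsection{Uniform sets}
The following notion takes the place of regular pairs.

\begin{defin}
A non-empty set $U\subseteq V$ is \emph{$\eps$-uniform} if, for every $g\colon V\to[-1,1]$,
\[
\frac1{|U|}\sum_{a\in U}|\ip{d_a-d_U}{g}|\leq\eps .
\]
\end{defin}

\begin{lemma}\label{lem:count}
Let $U_1,\dots,U_r$ be $\eps$-uniform sets, not necessarily distinct, and choose $a_j\in U_j$
independently and uniformly at random. Then, for every $g\colon V\to[-1,1]$,
\[
\E\,\big|\ip{d_{a_1}\cdots d_{a_r}-d_{U_1}\cdots d_{U_r}}{g}\big|\leq r\eps .
\]
\end{lemma}

\begin{proof}
The inner product equals $\sum_j\ip{d_{a_j}-d_{U_j}}{g_j}$, where
$g_j:=g\prod_{i<j}d_{a_i}\prod_{i>j}d_{U_i}$. Each $g_j$ has values in $[-1,1]$ and is independent of
$a_j$, so each term has expected absolute value at most $\eps$.
\end{proof}

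\subsection{A probabilistic bound}
We use Azuma's inequality in the following standard form (see, e.g.,~\cite{mcd}). It is obtained by
revealing the values of $\pi$ one at a time, which gives a martingale with differences at most $D$.

\begin{lemma}\label{lem:azuma}
Let $V_1,\dots,V_k\subseteq V$ be disjoint, and let $\pi$ consist of independent uniformly random
permutations of these sets. Suppose that the real-valued function $Z(\pi)$ changes by at most $D$ when two
values of one of the permutations are swapped. Then
$\mathbb P[Z\leq\E Z-\lambda]\leq e^{-\lambda^2/(2D^2n)}$ for all $\lambda>0$. \qed
\end{lemma}

\section{The Lemma for $G$}

\begin{lemma}[Lemma for $G$]\label{lem:G}
Let $G$ be as in Theorem~\ref{thm:main} and let $0<\eps\leq\nu$. For some $k\leq2^{\lceil8/\eps^3\rceil}$
there are disjoint $\eps$-uniform sets $V_1,\dots,V_k$, called \emph{clusters}, such that
\begin{itemize}
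\item[\rm(G1)] $|V_1|=\dots=|V_k|\geq(1-\eps)n/k$;
\item[\rm(G2)] the graph $L$ on $[k]$ in which $ij$ is an edge when $\ip{d_{V_i}}{d_{V_j}}\geq\nu^3$ is
connected and has a loop at every vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t:=\lceil8/\eps^3\rceil$. Set aside fewer than $2^t$ vertices so that the number remaining is
divisible by $2^t$, and let $\mathcal P_0$ be the partition of the remaining vertices with just one part.
For $0\leq j<t$, obtain $\mathcal P_{j+1}$ by splitting each $U\in\mathcal P_j$ into halves $U^+$ and $U^-$,
as follows. If $U$ is $\eps$-uniform, split it arbitrarily. Otherwise take a function $g$ for which
uniformity fails, and put $z(a):=\ip{d_a}{g}$. Split $U$ at a median $M$ of $z$, so that $z\geq M$ on $U^+$ and
$z\leq M$ on $U^-$. With $\E$ denoting the average over $U$, we then have
\[
\eps<\E|z-\E z|\leq2\,\E|z-M|=\ip{d_{U^+}-d_{U^-}}{g}\leq\|d_{U^+}-d_{U^-}\|.
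\]
In either case $d_U=(d_{U^+}+d_{U^-})/2$, and so
\[
\tfrac12\big(\|d_{U^+}\|^2+\|d_{U^-}\|^2\big)=\|d_U\|^2+\tfrac14\|d_{U^+}-d_{U^-}\|^2 .
\]
Hence, if more than a proportion $\eps/2$ of the parts of $\mathcal P_j$ are not $\eps$-uniform, the
average of $\|d_U\|^2$ over all parts grows by more than $\eps^3/8$ on passing to $\mathcal P_{j+1}$.
This average lies in $[0,1]$, so for some $j<t$ at most a proportion $\eps/2$ of the parts of
$\mathcal P_j$ are not $\eps$-uniform. The $\eps$-uniform parts $V_1,\dots,V_k$ of this partition satisfy (G1).

By Lemma~\ref{lem:expand} we have $|R(V_i)|\geq\nu n$. So $\|d_{V_i}\|^2\geq\nu^3$, and $L$ has all its loops.
Now split $[k]$ into non-empty sets $I$ and $I'$, and let $U$ and $U'$ be the corresponding unions of clusters.
Since $|U|+|U'|\geq(1-\nu)n$, Lemma~\ref{lem:expand} gives $|R(U)|+|R(U')|\geq(1+\nu)n$. Thus
$|R(U)\cap R(U')|\geq\nu n$, and so $\ip{d_U}{d_{U'}}\geq\nu^3$. This inner product is the average of
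$\ip{d_{V_i}}{d_{V_j}}$ over $i\in I$ and $j\in I'$, so $L$ has an edge between $I$ and $I'$.
\end{proof}

\section{The Lemma for $H$}

\begin{lemma}[Lemma for $H$]\label{lem:H}
Let $0<\eps<1$, $k\in\mathbb N$ and $0<\beta\leq\eps^2/(100k^3)$. Let $L$ be a connected graph on $[k]$
with a loop at every vertex, and let $H$ be an $n$-vertex bipartite graph with colour classes $X,Y$ and
bandwidth at most $\beta n$. Then there are a map $f\colon X\to[k]$ and disjoint sets
$Y_1,\dots,Y_k\subseteq Y$ such that
\begin{itemize}
\item[\rm(H1)] for every $y\in Y$ there is an edge $ij$ of $L$, possibly a loop, with
$f(N(y))\subseteq\{i,j\}$;
\item[\rm(H2)] $f(N(y))\subseteq\{i\}$ whenever $y\in Y_i$;
\item[\rm(H3)] $|f^{-1}(i)|\leq(|X|+\eps n)/k$ and $|Y_i|\geq(|Y|-\eps n)/k$ for every $i\in[k]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m:=\lceil4/\eps\rceil\leq 5/\eps$ and $b:=\lceil n/(km)\rceil$. Cut the bandwidth ordering into $km$
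intervals of size $b$ or $b-1$, called \emph{blocks}. Sort the blocks by how many vertices of $X$ they contain,
and in this sorted order give them the labels $1,\dots,k,1,\dots,k,\dots$. Each vertex takes the label
of its block. Because of the sorting, the numbers of vertices of $X$ with any two given labels differ by at most $b$.
Each label is used on at least $n/k-m$ vertices. So it is used on at most $|X|/k+b$ vertices of $X$ and on at
least $|Y|/k-b-m$ vertices of $Y$.

Now return to the bandwidth ordering and let $w:=\lceil2\beta n\rceil$. Every block has more than $kw$ vertices.
For each block other than the first, take a walk $i_1\dots i_k$ in $L$ from the label of the
preceding block to the label of this block, using loops if necessary. Relabel the first $w$ vertices of
the block with $i_1$, the next $w$ with $i_2$, and so on up to $i_k$. Let $f$ be the resulting labelling of $X$.
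The ordering now consists of intervals of size at least $w$, each with a single label, and consecutive
intervals have labels adjacent in $L$. Each set $N(y)$ lies among $w+1$ consecutive vertices, so it meets
at most two of these intervals, which are consecutive. This gives (H1).

Let $S$ be the set of vertices whose position is within $kw$ of the first position of some block. Then
$|S|\leq km(2kw+1)\leq\eps n/(5k)+O(1)$. A vertex outside $S$ has kept its label, and all its neighbours
have that same label. Let $Y_i$ be the set of vertices of $Y\setminus S$ with label $i$. Then (H2) holds, and (H3)
holds because $b+m+|S|\leq\eps n/k$.
\end{proof}

\section{The Placement lemma}
Suppose we are given a bipartite graph $H$ with colour classes $X,Y$, disjoint sets
$V_1,\dots,V_k\subseteq V$ and a map $f\colon X\to[k]$. A \emph{placement} is an injection
$\phi\colon X\to V$ with $\phi(x)\in V_{f(x)}$ for all $x\in X$. For $y\in Y$, define functions on $V$ by
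\[
c_y:=\prod_{x\in N(y)}d_{\phi(x)}\qquad\text{and}\qquad p_y:=\prod_{x\in N(y)}d_{V_{f(x)}},
\]
where an empty product equals $1$. So $c_y$ is the indicator function of the set $C(y)$ of candidates for $y$,
while $p_y$ is a prediction for $c_y$ which does not depend on $\phi$. The next lemma finds a placement
for which this prediction is accurate.

\begin{lemma}[Placement lemma]\label{lem:place}
Let $\Delta,k\in\mathbb N$, $0<\gamma\leq100^{-\Delta}$ and $\eps:=\gamma^3$. Let $V_1,\dots,V_k$ be
disjoint $\eps$-uniform sets satisfying {\rm(G1)}. Let $H$ be an $n$-vertex bipartite graph with
$\Delta(H)\leq\Delta$ and colour classes $X,Y$, where $q:=|Y|/n\geq1/2$. Let $f\colon X\to[k]$ satisfy
$|f^{-1}(i)|\leq(|X|+\eps n)/k$ for all $i$, and let $\mathcal W$ be a family of at most $n^{\Delta+1}$
subsets of $V$. Then there is a placement $\phi$ such that
\begin{itemize}
\item[\rm(P1)] $\mu(c_y)\geq\mu(p_y)-\gamma$ for every $y\in Y$;
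\item[\rm(P2)] $\sum_{y\in Y}c_y(v)\geq\sum_{y\in Y}p_y(v)-\gamma n$ for every $v\in V$;
\item[\rm(P3)] $\|\sum_{y\in T}(c_y-p_y)\|\leq\gamma n$ for every $T\subseteq Y$;
\item[\rm(P4)] $|W\setminus\phi(X)|\geq q|W|-\gamma n$ for every $W\in\mathcal W$.
\end{itemize}
\end{lemma}

\begin{proof}
The proportion of $V_i$ that a placement occupies is
\begin{equation}\label{eq:room}
\frac{|f^{-1}(i)|}{|V_i|}\leq\frac{1-q+\eps}{1-\eps}\leq1-q+2\eps\leq\frac23 .
\end{equation}
Each vertex of $X$ affects at most $\Delta$ of the functions $c_y$. Therefore
\begin{itemize}
\item[($*$)] changing the images of $r$ vertices changes the left-hand sides of (P2)--(P4) by at most $\Delta r$.
\end{itemize}
We show that a random placement is likely to satisfy (P2)--(P4) with $\gamma/2$ in place of $\gamma$. We then
obtain (P1) by changing at most $\gamma n/(2\Delta)$ images.

\medskip
\noindent{\bf A random placement.}
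Choose $\phi$ uniformly at random, by composing a fixed placement with random permutations of the sets
$V_i$. If at most $2\Delta$ vertices $x\in X$ are instead given independent uniform images in their sets $V_{f(x)}$,
then these images are distinct with probability $1-o(1)$, and conditional on this they are distributed as under
$\phi$. So in the expectation of a bounded function of at most $2\Delta$ images we may treat the images
as independent, at the cost of an error $o(1)$.

In particular, $\E c_y(v)=p_y(v)+o(1)$. By~\eqref{eq:room}, we also have
$\E|W\setminus\phi(X)|\geq q|W|-2\eps n$. Apply Lemma~\ref{lem:azuma} with $D=2\Delta$ and $\lambda=\gamma n/4$,
as we may by~($*$), and take a union bound over $V$ and $\mathcal W$. This shows that (P2) and (P4) hold with
$\gamma/2$ with probability $1-o(1)$.

Put $e_y:=c_y-p_y$, a function with values in $[-1,1]$. For every $T\subseteq Y$,
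\begin{equation}\label{eq:cut}
\Big\|\sum_{y\in T}e_y\Big\|^2\leq Q:=\sum_{y,y'\in Y}|\ip{e_y}{e_{y'}}| .
\end{equation}
If $N(y)$ and $N(y')$ are disjoint, then fixing the images of $N(y')$ and applying Lemma~\ref{lem:count}
with $g=e_{y'}$ gives $\E|\ip{e_y}{e_{y'}}|\leq\Delta\eps+o(1)$. There are at most $\Delta^2n$ other pairs
$(y,y')$, so $\E Q\leq(\Delta\eps+o(1))n^2$. By Markov's inequality, the probability that (P3) fails with
$\gamma/2$ is at most $4\Delta\gamma+o(1)<1/4$.

For $J\subseteq X$ and $y\in Y$, let
\[
c_y^J:=\prod_{x\in N(y)\setminus J}d_{\phi(x)}\prod_{x\in N(y)\cap J}d_{V_{f(x)}} .
\]
This is the prediction for $c_y$ when only the images of $J$ are unknown. Call $y$ \emph{bad} if
$\mu(c_y^J)<\mu(p_y)-\gamma/2$ for some $J$. For fixed $J$, Lemma~\ref{lem:count}, with the second
product as $g$, gives $\E|\mu(c_y^J)-\mu(p_y)|\leq\Delta\eps+o(1)$. There are at most $2^\Delta$ possibilities
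for $N(y)\cap J$, so by Markov's inequality $y$ is bad with probability at most $2^{\Delta+1}\Delta\gamma^2+o(1)$.
By Markov's inequality again, the probability that more than $\gamma n/(2\Delta^2)$ vertices are bad is at
most $2^{\Delta+2}\Delta^3\gamma+o(1)<1/4$.

We may therefore fix a placement which satisfies (P2)--(P4) with $\gamma/2$ and has at most
$\gamma n/(2\Delta^2)$ bad vertices.

\medskip
\noindent{\bf Repairing the placement.}
Let $J$ be the set of all neighbours of bad vertices, so that $|J|\leq\gamma n/(2\Delta)$, and erase the images
of the vertices in $J$. Then
\[
\mu(c_y^J)\geq\mu(p_y)-\gamma/2\qquad\text{for \emph{every} }y\in Y,
\]
since $c_y^J=p_y$ if $y$ is bad. We now remove the vertices $x$ from $J$ one at a time, giving each a new image
$a\in V_{f(x)}$. Such a step affects $\mu(c_y^J)$ only if $y\in N(x)$. In that case it adds
$\ip{d_a-d_{V_{f(x)}}}{g}$, where $g$ is the product of the other factors of $c_y^J$. As $V_{f(x)}$ is
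$\eps$-uniform, the proportion of choices of $a$ for which one of these at most $\Delta$ quantities falls by more than
$\gamma/(2\Delta)$ is at most $2\Delta^2\eps/\gamma<1/3$. By~\eqref{eq:room}, we can choose an unoccupied $a$
for which this does not happen.

Each $y$ is affected at most $\Delta$ times, so (P1) holds once $J$ is empty. By~($*$), so do (P2)--(P4).
\end{proof}

\section{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $3\nu n\leq\delta(G)<n$, we have $\nu<1/3$. Set
\[
\theta:=\nu^{4\Delta},\qquad\gamma:=\theta^4,\qquad\eps:=\gamma^3 .
\]
Then $\nu^{3\Delta}\geq3\theta$, $\nu^\Delta\geq27\theta$ and $\gamma\leq100^{-\Delta}$. Let $X,Y$ be the
colour classes of $H$, where $q:=|Y|/n\geq1/2$.

Take $V_1,\dots,V_k$ and $L$ from Lemma~\ref{lem:G}. As $100k^3/\eps^2\leq2^{27/\eps^3}\leq1/\beta$, we
may take $f$ and $Y_1,\dots,Y_k$ from Lemma~\ref{lem:H}. Let $\mathcal W$ consist of $V$, the common neighbourhoods
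of all sets of at most $\Delta$ vertices of $G$, and the sets $R(U)$ for all non-empty unions $U$ of
clusters. Take $\phi$ from Lemma~\ref{lem:place}, and let $B:=V\setminus\phi(X)$. Note that $|B|=|Y|$.

If we can choose distinct vertices $\phi(y)\in C(y)\cap B$ for all $y\in Y$, then $\phi$ becomes an embedding of $H$
in $G$. Write $C(T):=\bigcup_{y\in T}C(y)$. By Hall's theorem, it suffices to show that
\begin{equation}\label{eq:hall}
|C(T)\cap B|\geq|T|\qquad\text{for every non-empty }T\subseteq Y.
\end{equation}

We first record a consequence of (H2) and convexity. Suppose that $I\subseteq[k]$ is non-empty, that
$|T\cap Y_i|\geq s>0$ for all $i\in I$, and that $U=\bigcup_{i\in I}V_i$. Then, for every $v\in R(U)$,
\begin{equation}\label{eq:key}
\sum_{y\in T}p_y(v)\geq s\sum_{i\in I}d_{V_i}(v)^\Delta\geq s|I|\,d_U(v)^\Delta\geq s|I|\nu^\Delta .
\end{equation}

\medskip
\noindent{\bf Case 1: $|T|\leq\theta n$.}
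Pick $y\in T$, and let $ij$ be the edge of $L$ given by (H1). By convexity,
\[
\mu(p_y)\geq\mu\big((d_{V_i}d_{V_j})^\Delta\big)\geq\ip{d_{V_i}}{d_{V_j}}^\Delta\geq\nu^{3\Delta}\geq3\theta .
\]
Since $C(y)\in\mathcal W$, properties (P1) and (P4) give
$|C(y)\cap B|\geq(3\theta-\gamma)n/2-\gamma n\geq\theta n\geq|T|$.

\medskip
\noindent{\bf Case 2: $|T|>|Y|-\theta n$.}
By (H3), we may apply~\eqref{eq:key} to the set $Y$, with $I=[k]$ and $s=n/(3k)$. Here $R(U)=V$ by (G1) and
Lemma~\ref{lem:expand}. So (P2) shows that every $v\in V$ is a candidate for at least
$\nu^\Delta n/3-\gamma n\geq\theta n$ vertices of $Y$. One of these lies in $T$. Thus $C(T)=V$,
and~\eqref{eq:hall} holds.

\medskip
\noindent{\bf Case 3: $\theta n<|T|\leq|Y|-\theta n$.}
Let $s:=\theta n/(4k)$, $I:=\{i:|T\cap Y_i|\geq s\}$ and $U:=\bigcup_{i\in I}V_i$. By (H3), each $Y_i$ with
$i\notin I$ contains at least $(|Y|-\eps n)/k-s$ vertices outside $T$. Together with (G1), this gives
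\begin{equation}\label{eq:T}
|T|\leq\frac{|I||Y|}{k}+\eps n+ks\leq q|U|+2\eps n+\frac{\theta n}4\leq q|U|+\frac{\theta n}2 .
\end{equation}
In particular $|U|\geq\theta n/2$, and so $|I|\geq\theta k/2$. By~\eqref{eq:key}, every $v\in R(U)$ satisfies
$\sum_{y\in T}p_y(v)\geq\theta^2\nu^\Delta n/8\geq\theta^3n$. On the other hand, $\sum_{y\in T}c_y(v)=0$ if
$v\notin C(T)$. Hence (P3) implies that
\[
|R(U)\setminus C(T)|\leq\frac{(\gamma n)^2}{(\theta^3n)^2}\,n=\theta^2n .
\]
Finally, we use (P4) for the set $R(U)$, then Lemma~\ref{lem:expand}, and then~\eqref{eq:T} and the bounds
$\nu\geq3\theta$ and $|T|\leq|Y|-\theta n$. These give
\[
|C(T)\cap B|\geq q|R(U)|-\gamma n-\theta^2n\geq\min\Big\{|Y|,\;q|U|+\frac{\nu n}2\Big\}-\theta n\geq|T| .
\]
This proves~\eqref{eq:hall}, and so $G$ contains $H$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{af} N. Alon and Z. F\"uredi, Spanning subgraphs of random graphs, \emph{Graphs Combin.}~{\bf 8} (1992), 91--94.
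\bibitem{bc} V. Bapst and A. Coja-Oghlan, Harnessing the Bethe free energy, arXiv:1504.03975.
\bibitem{bst} J. B\"ottcher, M. Schacht and A. Taraz, Proof of the bandwidth conjecture of Bollob\'as and Koml\'os,
\emph{Math. Ann.}~{\bf 343} (2009), 175--205.
\bibitem{cgw} F.R.K. Chung, R.L. Graham and R.M. Wilson, Quasi-random graphs, \emph{Combinatorica}~{\bf 9} (1989), 345--362.
\bibitem{csababe} B. Csaba, On the Bollob\'as--Eldridge conjecture for bipartite graphs,
\emph{Combin. Probab. Comput.}~{\bf 16} (2007), 661--691.
\bibitem{csabasep} B. Csaba, On embedding well-separable graphs, \emph{Discrete Math.}~{\bf 308} (2008), 4322--4331.
\bibitem{csabadec} B. Csaba, Decomposition of degree-regular graphs into quasi-random pairs without the Regularity lemma,
arXiv:2605.24940.
\bibitem{dirac} G.A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.}~{\bf 2} (1952), 69--81.
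\bibitem{fk} A. Frieze and R. Kannan, Quick approximation to matrices and applications,
\emph{Combinatorica}~{\bf 19} (1999), 175--220.
\bibitem{han} H. H\`an, \emph{Einbettungen bipartiter Graphen mit kleiner Bandbreite}, Master's thesis,
Humboldt-Universit\"at zu Berlin, 2006.
\bibitem{kt} F. Knox and A. Treglown, Embedding spanning bipartite graphs of small bandwidth,
\emph{Combin. Probab. Comput.}~{\bf 22} (2013), 71--96; arXiv:1111.4292.
\bibitem{kss} J. Koml\'os, G.N. S\'ark\"ozy and E. Szemer\'edi, Blow-up Lemma, \emph{Combinatorica}~{\bf 17} (1997), 109--123.
\bibitem{kot} D. K\"uhn, D. Osthus and A. Treglown, Hamiltonian degree sequences in digraphs,
\emph{J. Combin. Theory B}~{\bf 100} (2010), 367--380.
\bibitem{ls1} R. Lang and N. Sanhueza-Matamala, On sufficient conditions for spanning structures in dense graphs,
arXiv:2110.14547.
\bibitem{ls2} R. Lang and N. Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.
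\bibitem{ls3} R. Lang and N. Sanhueza-Matamala, Blowing up Dirac's theorem, arXiv:2412.19912.
\bibitem{lee} C. Lee, A transference principle for Ramsey numbers of bounded degree graphs, arXiv:1504.06285.
\bibitem{mcd} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, 148--188,
Cambridge University Press, 1989.
\bibitem{rr} V. R\"odl and A. Ruci\'nski, Perfect matchings in $\eps$-regular graphs and the blow-up lemma,
\emph{Combinatorica}~{\bf 19} (1999), 437--452.
\bibitem{sz} E. Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes Combinatoires et Th\'eorie des Graphes},
Colloques Internationaux CNRS~{\bf 260} (1978), 399--401.
\bibitem{ww} Z. Wang and S. Wei, Blowing up the P\'osa--Seymour theorem, arXiv:2612.03689.
\end{thebibliography}
\end{document}
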